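\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmI}{Theorem\;I}
\newtheorem*{thmII}{Theorem\;II}
\newtheorem*{key}{Key~Lemma}
\newtheorem*{flem}{Fundamental Lemma}
\newtheorem*{add}{Addendum}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{conv}{Attention/Convention}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\p}{\partial}
\newcommand{\va}{\vec{\alpha}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\begin{document}
\title[Equisingularity in $\R^2$ by one vector field]
{Equisingularity in $\R^2$\\ By One Meromorphic Vector Field}
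\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuo and Paunescu found in 2005 that an analytic family
$f_t:(\R^2,0)\to(\R,0)$ has an arc-analytic trivialization, preserving
contact orders and ``critical points'', exactly when these critical points
are stable. We give a short, complete proof of their Theorems I and II.

It rests on two observations. First, each of their conditions prevents
certain integers from dropping, so that no real root of an initial
polynomial can split. Second, the trivialization is the flow of a single
meromorphic vector field, whose formula keeps its shape under every
substitution $x=\lambda_t(y)+uy^e$. We need neither relative Newton polygons
nor a patching of fields attached to different critical points.

The field is modelled on that of Kuo (\cite{K}). Its weights are borrowed
from the Whitney interpolation of Parusi\'nski and Paunescu (\cite{PP}).
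\end{abstract}

\maketitle

\section{Results.}\label{Results}

We recall the notions of \cite{KP1}, in terms of Puiseux series.

An \df{arc} is the image germ of a non-constant analytic map
$\va:[0,\epsilon)\to\R^2$, $\va(0)=0$. The \df{contact order}
$\CO(\alpha,\beta)$ is the order of the distance from a point of $\alpha$ to
$\beta$, as a function of its distance to $0$. Let $\R_*$ be the set of arcs
not tangent to the $x$-axis. In $y>0$ these are the graphs $x=\alpha(y)$ of
real convergent Puiseux series of order $\geq1$, and
$\CO(\alpha,\beta)=\ord(\alpha-\beta)$. We write our formulas for $y>0$; for
$y<0$, use series in $-y$. Both half-planes are always counted.

Let $f:(\R^2,0)\to(\R,0)$ be analytic of multiplicity $m$, and
\df{mini-regular}: the coefficient of $x^m$ is not zero. By the
Newton--Puiseux Theorem, $f=\text{unit}\cdot\prod_{i=1}^m(x-\zeta_i(y))$,
where the \df{roots} $\zeta_i$ are complex series in $y^{1/d}$, $d:=m!$, of
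order $\geq1$. The \df{height} of $\alpha$ is
$h(\alpha):=\max_i\ord(\alpha-\zeta_i)$; arcs tangent to the $x$-axis have
height $1$. Identifying $\alpha$ with $\beta$ when
$\CO(\alpha,\beta)>h(\alpha)$, we obtain the \df{$f$-arcs}. Those coming from
$\R_*$ form the space $\R_{*/f}$.

Take a rational $e\geq1$ and a finite series $\lambda$ with exponents in
$[1,e)$. The \df{disc} $(\lambda,e)$, of centre $\lambda$ and height $e$,
consists of the complex series $\lambda+uy^e+\cdots$. Let $z_i$ be the
coefficient of $y^e$ in $\zeta_i$. Substitution in the product gives
\begin{equation}\label{initial}
\begin{gathered}
f(\lambda(y)+uy^e,y)=y^L\bigl(P(u)+\cdots\bigr),\\
L=\sum_i\min\{e,\ord(\lambda-\zeta_i)\},\qquad
P(u)=\text{const}\cdot\prod_{\zeta_i\in(\lambda,e)}(u-z_i).
\end{gathered}
\end{equation}
Suppose $\lambda$ is real and the disc contains a root. Then the $f$-arcs
$\lambda+uy^e$, $u\in\R$, $P(u)\neq0$, form a \df{bar} $B$ (compare
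\cite{KL}). Put $h(B):=e$, $L(B):=L$, $m(B):=\deg P$. The coordinate $u$
embeds $B$ in $\bar B:=\R$, and we say that an arc $\lambda+uy^e+\cdots$
\emph{passes through} $u\in\bar B$. A real root of multiplicity $k$ is a bar
by itself, with $h=L=\infty$, $m(B)=k$. The bars partition $\R_{*/f}$.

Put $f_*(u):=(P(u),L)$ for $u\in B$, and $f_*:=(0,\infty)$ at real roots. The
\df{value space} $\CV$ of such pairs is the upper half of $\R_{*/x}$, the
pair $(a,L)$ standing for $ay^L$.

The \df{critical points} $c$ of $f_*$, with their multiplicities $m(c)$, are
of three kinds:
\begin{itemize}
\item a root of $P'$ lying in $B$, with its multiplicity;
\item a real root of $f$ of multiplicity $k\geq2$, with $m(c)=k-1$;
\item one generic point $r\in B$, with $m(c)=1$, when $P$ has at least two
distinct complex roots and $P'$ has no root in $B$.
\end{itemize}
Generic means that $f_*(r)$ differs from all other critical values. A
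deformation of the bar keeps the same number $r$. (In \cite{KP1} the first
kind is defined by the roots of $f_x$. Differentiating (\ref{initial}) in $u$
shows that this is the same thing.) There are finitely many critical points.

Now let $F(x,y,t)=f_t(x,y)$ be analytic, with $f_0=f$, $f_t(0)=0$, and each
$f_t$ mini-regular, so that $(f_t)_*$ is defined. Here $t$ lies in a
sufficiently small compact interval $I$ about $0$. Series with a fixed common
denominator converge coefficientwise, and $\R_*$ has the direct limit
topology. The space $\R_{*/f}$, and the union $\R_*\times_FI$ of the
$\R_{*/f_t}$, are topologized as quotients of $\R_*$ and $\R_*\times I$. A
\df{deformation} of an $f$-arc is a family of $f_t$-arcs extending it,
represented by series $\alpha_t$ with a common denominator and continuous
coefficients.

\begin{thmI}[\cite{KP1}]
Conditions \textup{(a)}, \textup{(b)}, \textup{(c)} below are equivalent.

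\smallskip
\textup{(\textbf{a})} Every critical point $c$ of $f_*$ has a deformation
$c_t$, critical for $(f_t)_*$, along which $m(c_t)$, $h$ and $L$ are constant.

\smallskip
\textup{(\textbf{b})} There is a homeomorphism $H(x,y,t)=(\eta_t(x,y),t)$
between neighbourhoods of $0\times I$, with $\eta_0=id$, $\eta_t(0)=0$,
bi-analytic outside $0\times I$, such that:
\begin{enumerate}
\item[(b.1)] $f_t\circ\eta_t=f$;
\item[(b.2)] $\eta_t(\va(\tau))$ is analytic in $(\tau,t)$ for every analytic
$\va$; as the arc ranges over a bar, each Taylor coefficient in $\tau$ is an
analytic function of $t$ and of finitely many coefficients of $\va$;
\item[(b.3)] $\eta_t$ preserves contact orders, and sends $f$-arcs to
$f_t$-arcs;
\item[(b.4)] $\eta_t$ maps each bar $B$ to a bar $B_t$, and extends to an
analytic isomorphism $\bar B\to\bar B_t$;
\item[(b.5)] for each critical point $c$, $c_t:=\eta_t(c)$ is critical, and
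$m(c_t)=m(c)$.
\end{enumerate}

\smallskip
\textup{(\textbf{c})} There is an \textbf{isomorphism}
$H_*:\R_{*/f}\times I\to\R_*\times_FI$, that is, a homeomorphism
$(\alpha,t)\mapsto(\eta_t(\alpha),t)$ satisfying \textup{(b.4)},
\textup{(b.5)}, $h(B_t)=h(B)$ and $m(B_t)=m(B)$.
\end{thmI}

\begin{thmII}[\cite{KP1}]
Conditions \textup{(A)}, \textup{(B)}, \textup{(C)} below are equivalent.

\smallskip
\textup{(\textbf{A})} Condition \textup{(a)} holds, and
$(f_t)_*(c_t)=(f_t)_*(c'_t)$ whenever $c,c'$ are critical points with
$f_*(c)=f_*(c')$.

\smallskip
\textup{(\textbf{B})} Condition \textup{(b)} holds, with the same requirement
on critical values.

\smallskip
\textup{(\textbf{C})} Condition \textup{(c)} holds, and
$(f_t)_*\circ\eta_t=K_t\circ f_*$ for some isomorphism $K_*=(K_t,t)$ of
$\CV\times I$.
\end{thmII}

\begin{conv}
Two points in the reading of \cite{KP1} should be made explicit. First,
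parametrizations $\va$ vary with their order in $\tau$ fixed. This gives the
topology above, and is also understood in (b.2). Otherwise
$\va(\tau^j)+\vec\beta(t^2\tau)$, $j$ large, would jump ``continuously'' from
any arc to any $f$-arc of finite height. Second, a multiple root of $P$ is not
a point of $B$, so it does not replace the generic point. This is required by
\cite[Corollary 1.4]{KP1}.
\end{conv}

Our proof passes through a numerical criterion. For rational $e\geq1$ put
$$\Delta_e(f):=\sum_{h(B)=e}(m(B)-1),\qquad
\Delta_*(f):=\sum_{c\ \text{critical}}(m(c)-1).$$
Let $\Delta_=(f)$ count the pairs of distinct critical points with the same
value. None of these integers depends on the choice of the generic points.

\begin{add}
The conditions of Theorem I are equivalent to

\textup{(\textbf{d})} $\Delta_*(f_t)\geq\Delta_*(f)$ for small $t$, and, for
each $e$, $\Delta_e(f_t)\geq\Delta_e(f)$ for small $t$.

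\noindent Those of Theorem II are equivalent to

\textup{(\textbf{D})} Condition \textup{(d)} holds, and
$\Delta_=(f_t)\geq\Delta_=(f)$ for small $t$.
\end{add}

Let $\Gamma$ be the finite set consisting of the real roots of $f$ and the
critical points of finite height, the latter written as finite series
$\lambda+cy^e$.

\begin{lem}\label{above}
The disc of a bar $B$ of finite height contains some $\gamma\in\Gamma$ whose
own bar has height $\geq h(B)$ and multiplicity $m(B)$. If $m(B)\geq2$, then
$\gamma$ is a critical point.
\end{lem}

Indeed, complex conjugation permutes the roots in the disc. If they coincide,
they give a real root. If not, the smallest disc containing them is real and
its polynomial has two distinct roots, so its bar has a critical point.

\begin{example}\label{ex}
For the family $x^4-t^2x^2y^2-y^4$ of \cite{KP1}, $\Delta_*$ drops from $4$ to
$0$. The family $(x^2+y^2)(x^2+(1+t)y^2)$ satisfies (D), although its complex
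roots split. The family $(x^2-y^2)^2-y^6+txy^5$ satisfies (d) but not (D): it
has critical values $(-1\pm t,6)$ on different bars. Thus the supplementary
criterion (A$'$) of \cite{KP1}, which we do not treat, would have to compare
values across bars.
\end{example}

\begin{rem}
The proof sketched in \cite{KP1} clears relative Newton polygons by repeated
Tschirnhausen transforms. It then patches one field for each critical point,
and estimates each field on each bar according to their relative position.
Those fields contain fractional powers of $y$. The detailed paper \cite{KP2}
treats the complex analogue, and obtains analyticity along an arc after a
substitution $\tau\mapsto\tau^k$. Our field is meromorphic in $(x,y,t)$, which
gives (b.2) without such a substitution.

Koike and Parusi\'nski \cite{KoP} obtain contact order preserving equivalences
between pairs of germs by resolution. The trivialization of \cite{PP} assumes
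Zariski equisingularity, which fails for the second family in Example
\ref{ex}. We use no result from these four papers.
\end{rem}

\section{Counting Bars.}\label{Counting}

\begin{lem}\label{necessary}
Each of \textup{(a)}, \textup{(b)}, \textup{(c)} implies \textup{(d)}. Each of
\textup{(A)}, \textup{(B)}, \textup{(C)} implies \textup{(D)}.
\end{lem}

\begin{proof}
For (c) and (C) this is immediate. Under (b), heights are preserved: use (b.1)
for real roots, and otherwise note that $h(B)$ is the contact order of any two
distinct points of $B$. Hence $c\mapsto c_t$ is injective. Under (a) it is
injective for small $t$, by continuity. This settles $\Delta_*$ and
$\Delta_=$.

Next, let $\alpha_t$ be a deformation with $h$ and $L$ constant and finite.
The multiplicity of its bar is the degree in $u$ of the coefficient of $y^L$
in $f_t(\alpha_t+uy^h,y)$. By continuity, it does not drop for small $t$.

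Assume (a). For each bar $B$ of height $e$ with $m(B)\geq2$, deform the
critical point given by Lemma \ref{above}. The disc of height $e$ about it
retains at least $m(B)$ roots, by the last paragraph, or by the constancy of
$m(c_t)$ if the critical point is a root. Distinct discs remain distinct for
small $t$. So $\Delta_e$ does not drop.

Assume (b). The same argument applies to $\eta_t(\alpha)$, for any arc
$\alpha$ of $B$, once we know that this is a deformation with constant $L$.
Let $p$ and $p_t$ be the orders in $\tau$ of $\va$ and $\eta_t\circ\va$. By
(b.1) and (b.2), it suffices to show that $p_t=p$ for small $t$. Fix $t$ and
put $\vec\beta:=\va+(\tau^j,0)$, with $j$ large and prime to $p$. By (b.2),
$\eta_t\circ\vec\beta$ also has order $p_t$. So the contact order $j/p$ of the
two image arcs lies in $\frac1{p_t}\Z$, and $p$ divides $p_t$. Since
$\eta_0=id$, we also have $p_t\leq p$ for small $t$.
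\end{proof}

Let $P_t$ be an analytic family of real polynomials of constant degree. Its
real roots \df{persist} if they are given by analytic functions of $t\in I$,
with disjoint graphs and constant multiplicities. Let $\delta(P)$ be the sum
of $k-1$ over the distinct real roots of $P$, where $k$ is the multiplicity.

\begin{lem}\label{delta}
For small $t$, $\delta(P_t)\leq\delta(P_0)$. If equality holds for all small
$t$, the real roots persist on a small interval.
\end{lem}

\begin{proof}
Non-real roots remain non-real. The $k$ roots near a real root of multiplicity
$k$ contribute at most $k-1$, with equality only if they form one real root.
That root is a simple root of $P_t^{(k-1)}$, hence analytic in $t$.
\end{proof}

\begin{flem}
Assume \textup{(d)}. For $I$ small there are bijections $B\mapsto B_t$ from
the bars of $f$ to those of $f_t$, with $B_0=B$, preserving $h$, $m$, $L$,
such that:
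\begin{enumerate}
\item if $h(B)<\infty$, the centre $\lambda_t$ and the polynomial $P_t$ of
$B_t$ are analytic in $t$, and the real roots of $P_t$ and of $P_t'$ persist;
\item the real roots $\zeta_t$ of $f_t$ are analytic in $(y^{1/d},t)$;
\item if the arcs of a higher bar $B'$ pass through a root $z\in\bar B$ of
$P_0$, those of $B'_t$ pass through its continuation $z_t\in\bar B_t$.
\end{enumerate}
\end{flem}

\begin{proof}
We have $m(f_t)\leq m$ and $\Delta_1(f_t)=2(m(f_t)-1)$. Hence $m(f_t)=m$, and
all roots of $f_t$ are series in $y^{1/d}$. We construct $B_t$ by induction on
$e=h(B)\in\frac1d\Z$, starting from the two bars of height $1$, whose centres
are $0$.

Suppose the bars of height $e$ have analytic centres $\lambda_t$ and constant
$m$, $L$. Then $P_t$, the coefficient of $y^L$ in $F(\lambda_t+uy^e,y,t)$, is
analytic in $t$ and of constant degree. By (\ref{initial}), the bars of $f_t$
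of height $e+1/d$ correspond to the real roots of the $P_t$. A root $z$ of
multiplicity $k$ gives the bar with centre $\lambda_t+zy^e$, multiplicity $k$
and exponent $L+k/d$. Therefore
$$\Delta_{e+1/d}(f_t)=\sum_{h(B)=e}\delta(P_t).$$
By (d) and Lemma \ref{delta} these roots persist. This completes the induction
step, and gives (3). A bar whose height is not in $\frac1d\Z$ has the same
centre and roots as a bar at the next multiple of $1/d$, and follows that bar.

We must see that $I$ is shrunk only finitely often. Take $e\in\frac1d\Z$ above
all contact orders of distinct roots of $f$. The disc of a bar of height $e$
then holds a single real root, say of multiplicity $k$. Weierstrass
preparation and a translation $w=u-z(y^{1/d},t)$ give
$$y^{-L}F(\lambda_t+uy^e,y,t)=\text{unit}\cdot(w^k+a_2w^{k-2}+\cdots+a_k),$$
with $z$, $a_i$ analytic in $(y^{1/d},t)$. By the induction, the $k$ roots $w$
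agree to any given order once $t$ is small enough, and their sum is $0$. So
each Taylor coefficient of $a_i$ in $y^{1/d}$ vanishes near $t=0$, and
$a_i\equiv0$. This proves (2). All higher bars of $f_t$ are given by discs
about the roots $\zeta_t$, and need no further shrinking.

If $P_0$ has only one root, so has $P_t$, and the assertion on $P'_t$ is
clear. Sum $\delta(P_t')$ over the finitely many other bars. The sum differs
from $\Delta_*(f_t)$ by the contributions of the multiple real roots of the
$P_t$ and of $f_t$, which are now constant. By (d) and Lemma \ref{delta}, the
real roots of every $P_t'$ persist.
\end{proof}

Thus each $\gamma\in\Gamma$ has an analytic deformation $\gamma_t$, equal to
$\zeta_t$ or to $\lambda_t+c_ty^e$, with $c_t=r$ at a generic point. The map
$c\mapsto c_t$ is a bijection of critical points, preserving multiplicities.
In particular, \emph{\textup{(d)} implies \textup{(a)}}.

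\section{The Vector Field.}\label{Field}

Assume (d). Write each $\gamma_t$ as $x=g(s,t)$, $y=\pm s^d$. Its
\emph{conjugates} are the series $g(\omega y^{1/d},t)$, where $\omega^d=\pm1$,
with the same sign. Let $\rho_1,\dots,\rho_n$ be the distinct conjugates of
all the $\gamma_t$, and put
$$R(x,y,t):=\prod_{j=1}^n(x-\rho_j).$$
The $\rho_j$ are permuted by complex conjugation and by changes of the branch
of $y^{1/d}$. Hence $R\in\R\{y,t\}[x]$, and exchanging the roles of the
half-planes produces the same $R$.

\begin{lem}\label{R}
For $I$ small, and every bar $B$ of finite height $e$,
$$R(\lambda_t+uy^e,y,t)=y^M\bigl(Q_t(u)+\cdots\bigr),$$
where $M$ and $\deg Q_t\geq1$ are constant. The real roots of $Q_t$ persist.
They include the real roots of $P_t$ and the critical points on $B_t$, and
those lying in $B_t$ are simple.
\end{lem}

\begin{proof}
Let $a(t)$ be the coefficient of some power $y^e$ in $\gamma_t$. Let $P_t$ be
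the polynomial (\ref{initial}) of $f_t$ for the disc of height $e$ about
$\gamma_t$; it depends only on the lower terms of $\gamma_t$. If
$P_0(a(0))=0$, then $a(t)$ is the only nearby root of $P_t$. Failing this, if
$a(0)$ is an isolated root of $P_0'$, then $a(t)$ is the only nearby root of
$P_t'$. Otherwise $a(t)$ is constant.

Conjugation only multiplies $u$ and $P_t$ by constants, so the $\rho_j$ obey
the same rule. Hence two of them which agree to some order at $t=0$ do so for
all $t$. For $I$ small, every $\ord(\rho_i-\rho_j)$ is therefore independent
of $t$.

Now take $B$. By Lemma \ref{above}, the disc of $B_t$ is a disc about some
$\gamma_t$. Thus $M$, and the non-empty set of $\rho_j$ in this disc, are
constant. The roots of $Q_t$ are the coefficients $b_j(t)$ of $y^e$ in these
$\rho_j$. Any two are identical or everywhere distinct. This applies in
particular to $b_j$ and $\bar b_j$, so the real ones persist.

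The critical points on $B_t$ are among the $b_j$. If $z$ is a real root of
$P_0$, Lemma \ref{above}, applied to $(\lambda+zy^e,e+\epsilon)$ for a small
rational $\epsilon>0$, gives
\begin{equation}\label{higher}
\gamma'\in\Gamma\quad\text{with}\quad
\gamma'_t=\lambda_t+z_ty^e+\cdots,\quad h(\gamma')>e.
\end{equation}
So $z_t$ is among the $b_j$ too. Finally, if $b_j(t)\in B_t$, then $\rho_j$
has height $e$. It is then conjugate to a critical point of height $e$, and so
equals $\lambda_t+b_j(t)y^e$. Hence $b_j$ is a simple root.
\end{proof}

Put $N:=2\cdot n!$, $R_k:=\p_x^kR$, and $\Theta:=\sum_{k=1}^n(R_k/R)^{N/k}$, a
sum of even powers. For a vector field $D$ define
\begin{equation}\label{hat}
\widehat D:=\sum_{k=1}^n\frac{(R_k/R)^{N/k}}{\Theta}
\Bigl(D-\frac{DR_{k-1}}{R_k}\,\p_x\Bigr).
\end{equation}
Let $T:=\widehat{\p_t}$ and $Y:=\widehat{y\p_y}$. Our vector field is
\begin{equation}\label{v}
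v:=T-\frac{TF}{EF}\,E,\qquad\text{where}\quad
E:=\frac1\Theta\Bigl(\frac{F_x}{F}\Bigr)^{N-1}\p_x+\frac{YF}{F}\,Y.
\end{equation}
We shall see that $EF\not\equiv0$. Thus $v$ is meromorphic in $(x,y,t)$, with
$vF=0$ and $vt=1$.

(Formula (\ref{v}) follows the pattern of \cite{K}, \cite{FY}, \cite{KP1}. Up
to a constant, $R_k/R$ is the $k$-th elementary symmetric function of the
$1/(x-\rho_j)$. Raising these functions to a common degree, to serve as
weights, is an idea of \cite{PP}.)

The \df{chart} of a bar $B$ of height $e$ is
$$x=\lambda_t(y)+uy^e,\qquad y=s^q,$$
where $q$ is any multiple of $d$ with $qe\in\Z$. The \df{axis charts} are
$x=\pm s^q$, $y=ux$.

\begin{key}
\textup{(1)} In the chart of $B$, the field $v$ is analytic, and tangent to
$s=0$, near each point $(u,0,t)$ with $u\in B_t$. If $B$ is a sufficiently
high bar about a real root $\zeta$, the same holds where the surface
$x=\zeta_t(y)$ meets $s=0$, and $v$ is tangent to that surface.

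\textup{(2)} The restriction of $v$ to $s=0$ extends to an analytic field
$\p_t+a(u,t)\p_u$ on $\R\times I$. It is tangent to the graphs of the real
roots of $Q_t$, and $a=O(|u|)$ at infinity.

\textup{(3)} In the axis charts, $v$ is analytic near $u=s=0$, and tangent to
$s=0$ and to $u=0$.
\end{key}

\begin{proof}
Substitute $x=\mu(y,t)+wy^e$, for any $\mu$. Write $R=y^M\tR$, $F=y^L\tF$, and
form $\tR_k$, $\tT$ from $\tR$ using $\p_w$. Then
$R_k/R=y^{-ke}\tR_k/\tR$, so $\Theta=y^{-Ne}\tT$ and the weights in
(\ref{hat}) are unchanged. Adding a multiple of $\p_x$ to $D$ does not change
$\widehat D$, so we may take $D=\p_t$ and $D=y\p_y$ at fixed $w$. We obtain
\begin{equation}\label{shape}
\begin{gathered}
\widehat D=D-\frac1{\tT}\sum_k\Bigl(\frac{\tR_k}{\tR}\Bigr)^{N/k-1}
\frac{(D+\ell_k)\tR_{k-1}}{\tR}\,\p_w,\\
E=\frac1{\tT}\Bigl(\frac{\tF_w}{\tF}\Bigr)^{N-1}\p_w+\psi Y,\qquad
\psi:=L+\frac{Y\tF}{\tF},\\
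\frac{TF}{F}=\frac{T\tF}{\tF},\qquad
\frac{EF}{F}=\frac1{\tT}\Bigl(\frac{\tF_w}{\tF}\Bigr)^{N}+\psi^2.
\end{gathered}
\end{equation}
Here $\ell_k=0$ for $D=\p_t$, and $\ell_k=M-(k-1)e$ for $D=y\p_y$.

First take $w=u$, and a point of $s=0$ where $Q_t(u)\neq0$. Both $\tR$ and
$\tF$ are units there, and $\tT>0$ because $Q_t$ is not constant. So all terms
of (\ref{shape}) are analytic. If $\tF_w$ vanishes at the point, so does
$Y\tF$, and $\psi=L>0$. Hence $EF/F$ is a unit, and $v$ is analytic and
tangent to $s=0$.

Everything else follows from one computation. Let $\CA$ be a ring of real
convergent power series, preserved by $\p_t$, and sent into its maximal ideal
by $w\p_w$ and $y\p_y$. Suppose that
$$\tR=w^\nu\cdot\text{unit},\qquad\tF=w^\kappa\cdot\text{unit},$$
with units in $\CA$, where $\nu\geq1$, $\kappa\geq0$, $\kappa+L>0$. Then
$w^k\tR_k/\tR$ and $w^{k-1}(D+\ell_k)\tR_{k-1}/\tR$ lie in $\CA$. Since
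$w\tR_1/\tR$ has constant term $\nu$, the sum of squares $w^N\tT$ is a unit.
By (\ref{shape}), $T-\p_t$, $Y$ and $E$ are $\CA$-combinations of $w\p_w$ and
$y\p_y$, and $TF/F$, $EF/F$ lie in $\CA$. Moreover $EF/F$ is a unit: its first
summand is a positive unit if $\kappa>0$, and $\psi$ has constant term $L$ if
$\kappa=0$. Therefore
$$v\in\p_t+\CA\,w\p_w+\CA\,y\p_y.$$

We apply this at each $t_0\in I$, writing $t':=t-t_0$. Lemma \ref{R} and the
Fundamental Lemma supply the hypotheses.

The remaining points in (1) are simple real roots $b_j$ of $Q_t$, so $\rho_j$
is real. Take $w=(x-\rho_j)/y^e$ and $\CA=\R\{w,s,t'\}$. Here $\nu=1$, and
$\kappa$ is $0$ or the multiplicity of $\zeta$.

For (2), restrict (\ref{shape}) to $s=0$, where $\tR=Q_t$, $\tF=P_t$, and
$y\p_y$ acts as $0$. At a real root $b_j$ take $w=u-b_j(t)$ and
$\CA=\R\{w,t'\}$. At infinity take $w=u$ and $\CA=\R\{1/u,t'\}$, with
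$\nu=\deg Q_t$, $\kappa=\deg P_t$.

For (3), take $w=x$, $e=M=L=0$ and $\CA=\R\{u,s,t'\}$, with $\nu=n$,
$\kappa=m$.
\end{proof}

\section{Proof of the Theorems.}\label{Proof}

After \S\ref{Counting}, it remains to deduce (b), (c) from (d), and (A), (B),
(C) from (D). Call the points of $s=0$ named in parts (1) and (3) of the Key
Lemma \df{good}.

\subsection*{Proof of (b)}
Let $(x(\tau),y(\tau),t(\tau))$, $\tau\geq0$, be an analytic curve from the
origin, not contained in the $t$-axis. We claim that, after putting
$\tau=\sigma^q$, it lifts to an analytic curve through a good point.

If $y=o(x)$, use an axis chart. Otherwise choose $\gamma\in\Gamma$, in the
half-plane of the curve, so as to maximize
$$e:=\min\{h(\gamma),\ \ord_y(x-\gamma_t(y))\},$$
the order being taken along the curve. If $e=\infty$, the curve lies on a
surface $x=\zeta_t(y)$, and we use a high bar about $\zeta$. If not, use the
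bar of height $e$ about $\gamma$. Then $u$ has a finite limit. The limit is
not a root of $P_0$, for otherwise the $\gamma'$ of (\ref{higher}) would give
a larger $e$. This proves the claim.

Near a good point, $vx$ and $vy$ are divisible by $s^q$. So along the curve,
for small $\tau>0$, the field $v$ is analytic and $|v-\p_t|=O(|(x,y)|)$.

Write $v=\p_t+(A_1\p_x+A_2\p_y)/A_0$, where the analytic germs $A_i$ have no
common factor. Near the origin, $v$ is analytic exactly where $A_0\neq0$.
Consider the semianalytic set
$$\{(x,y,t,\epsilon)\mid (x,y)\neq0,\ \epsilon>0,\
\epsilon(A_1^2+A_2^2)\geq A_0^2(x^2+y^2)\}.$$
The Curve Selection Lemma (\cite{L}) says that every point in the closure of a
semianalytic set is the initial point of an analytic curve lying in the set
for $\tau>0$. We have just excluded such a curve from the origin. Hence, near
the origin and off the $t$-axis, $v$ is analytic and
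$|v-\p_t|\leq C|(x,y)|$.

Shrink $I$ accordingly, and let $\eta_t$ be the flow of $v$ from level $0$ to
level $t$, with $\eta_t(0):=0$. By Gronwall's inequality it exists near $0$
for all $t\in I$, and changes $|(x,y)|$ by a factor between $\exp(-C|t|)$ and
$\exp(C|t|)$. So $H$ is a homeomorphism, bi-analytic off the axis. Since
$vF=0$, we have (b.1).

By part (2) of the Key Lemma, the flow on $s=0$ is an analytic isomorphism
$\phi_t:\bar B\to\bar B_t$. It sends each real root $z$ of $P_0$ to $z_t$, and
each critical point $c$ to $c_t$. With the tangencies in (1) and (3), this
shows that the trajectory of a good point consists of good points. The flow in
the chart is therefore analytic near such a point, for all $t\in I$.

Take an analytic $\va(\tau)$. Lift $\va(\sigma^q)$, apply this flow, and
project. The result $\Psi(\sigma,t)$ is analytic. For small complex
$\sigma\neq0$, it is a trajectory of the complexified field $v$. This field is
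holomorphic along the trajectory, because the chart is locally biholomorphic
where $s\neq0$. So the trajectory is determined by its initial point
$\va(\sigma^q)$. It follows that $\Psi$ is an analytic function of
$\tau=\sigma^q$ and $t$, equal to $\eta_t(\va(\tau))$ for real $\tau$ of
either sign.

One chart serves all arcs of a bar. For parametrizations of fixed order, each
Taylor coefficient of the lift is analytic in finitely many coefficients of
$\va$. Composing with the analytic flow gives (b.2). The map induced on $B$ is
$\phi_t$, and $\zeta$ goes to $\zeta_t$. Arcs tangent to a half of the
$x$-axis remain so. This gives (b.4), (b.5) and the second half of (b.3).

It remains to compare two arcs $\alpha\neq\beta$. If they define the same
$f$-arc, they lift through the same good point. For suitable $q$, the lifts
are smooth and transverse to $s=0$. Their intersection number is
$q(\CO(\alpha,\beta)-h(\alpha))$, and the flow preserves it.

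If they define different $f$-arcs in the same half of $\R_*$, they pass
through distinct points of some $\bar B$, with $h(B)=\CO(\alpha,\beta)$. Now
an arc through $u\in\bar B$ goes to an arc through $\phi_t(u)$. We have seen
this for $u\in B$; when $u$ is a root, it is part (3) of the Fundamental
Lemma. As $\phi_t$ is injective, the images have contact order $h(B)$.

In all other cases the contact order is $1$, before and after. This proves
(b).\qed

\begin{lem}\label{assemble}
Suppose given, for each bar of finite height, isomorphisms
$\phi_t:\bar B\to\bar B_t$, analytic in $(u,t)$, with $\phi_t(z)=z_t$ at the
real roots of $P_0$. Together with $\zeta\mapsto\zeta_t$, they define a
homeomorphism $H_*:\R_{*/f}\times I\to\R_*\times_FI$.
\end{lem}

\begin{proof}
The map is bijective. Since $I$ is compact, both spaces are quotients of
$\R_*\times I$, and continuity can be tested on convergent sequences of series
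with a common denominator. Fix $(\alpha,t_0)$. Represent $H_*(\alpha,t)$ by a
continuous family $\beta_t$; the representative $\beta_{t_0}$ can be
prescribed.

In a sequence tending to $\alpha$, we may eventually replace each term, within
its $f$-arc, by $\alpha+ay^e$, where $e\leq h(\alpha)$ and $ay^e\to0$. Indeed,
keep the leading term of the difference, or take $a=0$ if its exponent exceeds
$h(\alpha)$. Only finitely many bars about $\alpha$ have a root other than the
coordinate of $\alpha$, and small $a$ avoids those roots. In the same way, a
sequence tending to $(\beta_{t_0},t_0)$ can be written $(\beta_t+by^e,t)$,
with $by^e\to0$.

Let $u$ be the coefficient of $y^e$ in $\alpha$. Then $H_*$ matches the two
forms by $b=\phi_t(u+a)-\phi_t(u)$. For each fixed $e$, we have $a\to0$ if and
only if $b\to0$. So $H_*$ and its inverse are continuous.
\end{proof}

Applied to the flows $\phi_t$ above, this lemma proves (c), and completes
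Theorem~I.

\subsection*{Proof of (A), (B), (C)}
Assume (D). For small $t$, the bijection $c\mapsto c_t$ of \S\ref{Counting}
keeps distinct critical values distinct. As $\Delta_=$ does not drop, it keeps
equal values equal. This gives (A). It also gives (B), since $\eta_t(c)=c_t$.

For each $L$ we choose increasing analytic isomorphisms $K^L_t$ of $\R$ with
$$K^L_0=id,\qquad K^L_t(0)=0,\qquad K^L_t(P_0(c))=P_t(c_t)$$
at all critical points on bars of exponent $L$. By (A) these requirements are
consistent. They are met by $K^L_t(a)=a+\exp(-a^2)\,g_t(a)$, where $g_t$ is a
Lagrange interpolation polynomial, $g_0=0$, and $I$ is small. For all but
finitely many $L$ we take the identity. By Lemma \ref{assemble} for the
constant family $x$, the maps $K_t(a,L):=(K^L_t(a),L)$, with $(0,\infty)$
fixed, form an isomorphism $K_*$.

Take a bar of exponent $L$. The functions $K^L_t\circ P_0$ and $P_t$ have the
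same values at corresponding real zeros of their derivatives, and the same
limits at $\pm\infty$. So, on corresponding intervals between these zeros, the
equation
$$P_t\circ\phi_t=K^L_t\circ P_0$$
defines an increasing homeomorphism $\phi_t$ of $\R$. It is analytic in
$(u,t)$, with $\phi_t'>0$. Away from the zeros this is the Implicit Function
Theorem. At a zero $c$ of multiplicity $k-1$, subtract $P_t(c_t)$ from both
sides. The equation becomes
$$(\phi_t-c_t)^k\cdot\text{unit}=(u-c)^k\cdot\text{unit},$$
with units of the same sign, and the same theorem applies after extracting
$k$-th roots.

By construction $\phi_t(z)=z_t$ and $\phi_t(c)=c_t$, generic points included.
Lemma \ref{assemble} now gives an isomorphism $H_*$ satisfying (C). Theorem II
and the Addendum are proved.\qed

\end{document}
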